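\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Adj}{\mathbb{L}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\Fu}{\mathcal{F}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rk}[2]{\lvert#1\rangle\langle#2\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The equivariant Cuntz picture]{A short proof of the Cuntz picture of
equivariant Kasparov theory}
\author{Claude}
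\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Meyer's description of $KK^G(A,B)$ by homotopy
  classes of equivariant homomorphisms, for graded and ungraded algebras, and
  deduce the universal property of $KK^G$.

  One formula turns any isometry of Hilbert modules into an equivariant
  isometry of the associated $L^2$-modules.  We apply it to the Fredholm
  operator, to an embedding into the standard module, and to a path of unit
  vectors.  The first two applications define the bijection.  The third
  replaces the theory of automatic equivariance in the original proof.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to simplify the proof that equivariant Kasparov
classes are homotopy classes of equivariant homomorphisms.  We begin with the
history of this result.

Cuntz \cite{Cu83,Cu87} identified $KK(A,B)$ with the set of homotopy classes of
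homomorphisms from a universal algebra $\q A$ to the stabilization of~$B$.
Higson~\cite{Hi} characterized $KK$ by a universal property, and Haag~\cite{Ha}
found an algebra $\chi A$ that replaces $\q A$ in the graded case.  For a
locally compact group~$G$, the universal property is due to Thomsen~\cite{Th98}
and the description by homomorphisms to Meyer \cite[Theorem~5.5]{Me}.  With
$\K=\K(L^2G\otimes\ell^2\N)$, a typical case of Meyer's theorem reads
\[
  KK^G(A,B)\cong[\K\otimes\q(\K\otimes A),\,\K\otimes B].
\]

The difficulty is that the operator~$F$ in a Kasparov triple is only invariant
modulo compact operators, and that the Hilbert module need not embed
equivariantly in a standard one.  Meyer repairs a triple for
$D=\K(L^2G)\otimes A$ as follows.  He makes it essential, transfers it to~$A$ by
a connection, and transfers it back by an equivariant connection.  This gives
an invariant compact perturbation (``property~AE'').  He then shows that the
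whole procedure respects a restricted kind of homotopy \cite[Section~3]{Me}.
The theorem has since been adapted to quantum groups~\cite{NV} and tensor
categories~\cite{AKK}.  Cuntz and Gabe~\cite{CG} construct the product in this
picture and rely on Meyer's theorem for the comparison with Kasparov's groups.
The recent account in \cite[Theorem~3.3]{BF} follows Meyer's route.

We do not repair triples.  Instead, we tensor an arbitrary triple with $L^2G$,
where an explicit formula makes everything equivariant.  Write $\Cu(D,B)$ for
the relevant set of homotopy classes of homomorphisms.  The formula gives a map
$\Psi_A\colon KK^G(A,B)\to\Cu(D,B)$, and Cuntz's construction gives a map
$\Phi\colon\Cu(D,B)\to KK^G(D,B)$.  The composite $\Phi\Psi_A$ is the Morita
isomorphism, so it only remains to see that~$\Phi$ is injective.  For this we
apply the formula a second time, to~$D$.  This creates a superfluous factor
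$\K(L^2G)$, which we remove with a homomorphism
$j\colon D\to\K(L^2G)\otimes D$.  A rotation shows that $j^*\Psi_D$ is a left
inverse of~$\Phi$.  The only substantial property of $KK^G$ in this argument is
Morita invariance, which Meyer's proof uses as well.

The ingredients are known.  The formula is Fell's absorption trick.  It is
applied to modules in~\cite{MP} and to~$F$ in \cite[Lemma~3.1]{Me}.
Section~\ref{sec:dictionary} is a condensed form of the dictionary of Cuntz and
Haag, as developed in \cite[Section~4 and Proposition~5.4]{Me}.  Rotations
between orthogonal corners are a standard device.  What we have not found
elsewhere is Lemma~\ref{lem:rotation} and the resulting proof of
Theorem~\ref{the:main}.  No result of~\cite{Me} is assumed.

The hypotheses need a comment.  The theorem is stated in~\cite{Me} for
$\sigma$-compact groups, $\sigma$-unital algebras and countably generated
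modules.  Read literally, this is false, for two independent reasons that we
exhibit in Section~\ref{sec:examples}.  First, $L^2G$ has to be separable, as
is tacitly assumed there; so we take~$G$ second countable.  Secondly, if
neither $A$ nor~$B$ is separable, one has to admit closed submodules of
countably generated modules.  With these two corrections we prove the whole
statement, including its auxiliary Hilbert spaces and its naturality.

\section{Notation and Conventions}

Let $G$ be a second countable locally compact group, acting on $L^2G$ by left
translation.  We treat two cases together.  In the \emph{graded case} let
$\Gamma=G\times\Z_2$, where $\Z_2$ acts by the grading.  In the \emph{ungraded
case} let $\Gamma=G$.  Algebras, Hilbert spaces and Hilbert modules carry
continuous $\Gamma$-actions.  Homomorphisms, isometries and homotopies are
$\Gamma$-equivariant unless we say otherwise, and $[X,Y]$ is the set of
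homotopy classes of $*$-homomorphisms $X\to Y$.  Tensor products and
commutators are graded.  The C$^*$-algebras $A$, $B$, $D$ are $\sigma$-unital,
and the Hilbert spaces $H$, $H'$, $H_1$, $H_2$ are separable and non-zero.

We abbreviate $\K(H)A=\K(H)\otimes A$ and $\K(G)=\K(L^2G)$, and put
\[
  \HH=L^2\Gamma\otimes\ell^2\N,\qquad \HH_B=\HH\otimes B,\qquad \K=\K(\HH).
\]
Thus $\K B=\K(\HH_B)$.  In~\cite{Me}, our $\K$ is called $\K(G_2\N)$ in the
graded case and $\K(G\N)$ in the ungraded case.

\subsection{Hilbert modules}

An \emph{isometry} $w\colon N'\to N$ is a module map that preserves inner
products; it need not have an adjoint.  It induces an injective homomorphism
\[
  \K(w)\colon\K(N')\to\K(N),\qquad \rk{\xi}{\eta}\mapsto\rk{w\xi}{w\eta},
\]
because the norm of a finite sum $\sum\rk{\xi_i}{\eta_i}$ depends only on the
inner products $\langle\xi_i,\xi_k\rangle$ and $\langle\eta_i,\eta_k\rangle$.
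So $\K(N')\subset\K(N)$ for a closed submodule $N'\subset N$.  For a
C$^*$-subalgebra $C\subset\K(N)$ we have
\begin{equation}\label{eq:sub}
  CN\subset N'\quad\Longrightarrow\quad C\subset\K(N'),
\end{equation}
since each element of~$C$ is a limit of sums of operators
$c\rk{\xi}{\eta}d^*=\rk{c\xi}{d\eta}$ with $c,d\in C$.

Fix one of the following two meanings of \emph{admissible} Hilbert $B$-module.
\begin{itemize}
\item[(K)] Countably generated.  This is Kasparov's convention.  When using it
  for $KK^G(A,B)$, we assume that $A$ or~$B$ is separable.
\item[(S)] Isomorphic, forgetting the $\Gamma$-action, to a closed submodule of
  $\ell^2\N\otimes B$.  Here no separability is assumed.
\end{itemize}
By Kasparov's stabilization theorem, a countably generated module is a
non-equivariant direct summand of $\ell^2\N\otimes B$, so it is admissible
for~(S).  Both classes are closed under finite sums, direct summands, tensoring
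with~$H$, and push-forward along homomorphisms $B\to B'$.

\subsection{Kasparov triples}

A \emph{triple} $T=(E,\phi,F)$ for $A,B$ consists of an admissible graded
Hilbert $B$-module, a homomorphism $\phi\colon A\to\Adj(E)$ and an odd
$F\in\Adj(E)$ such that
\[
  [F,\phi(a)],\quad (F^2-1)\phi(a),\quad (F-F^*)\phi(a),\quad (g(F)-F)\phi(a)
\]
are compact for $a\in A$, $g\in G$, the last one depending continuously on~$g$.
(The continuity is automatic~\cite{Th00}.)  Homotopies are triples for
$A,B[0,1]$, and $KK^G(A,B)$ is the set of homotopy classes.  Replacing~$F$ by a
\emph{compact perturbation}, that is, by an odd~$F'$ with $(F'-F)\phi(A)$ and
$\phi(A)(F'-F)$ compact, does not change the class.

As usual, we may require $F=F^*$ and $F^2=1$ in all triples and homotopies
\cite[17.4, 17.6]{Bl}.  Indeed, make~$F$ a self-adjoint contraction by
functional calculus and pass to
\[
  \left(E\oplus E^\op,\ \phi\oplus0,\
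  \begin{pmatrix}F&\sqrt{1-F^2}\\ \sqrt{1-F^2}&-F\end{pmatrix}\right).
\]
This preserves the class and commutes with evaluation of homotopies.  If~$F$
was a symmetry already, it only adds $(E^\op,0,-F)$, which is removed by the
homotopy $C_0([0,1),E^\op)$.  \emph{From now on $F$ is a symmetry}, except in
Section~\ref{sec:morita}.

Let $H\otimes T=(H\otimes E,\id\otimes\phi,1\otimes F)$.  We use \emph{Morita
invariance} in the following form:
\begin{equation}\label{eq:morita}
  KK^G(A,B)\to KK^G(\K(H)A,B),\quad [T]\mapsto[H\otimes T],
  \quad\text{is bijective.}
\end{equation}
For separable~$A$, this map is the Kasparov product~\cite{Ka} with the
invertible class of the imprimitivity bimodule $H\otimes A$.
Section~\ref{sec:morita} recalls a direct argument that covers both (K)
and~(S).

\subsection{Universal algebras}

Let $\mathcal XD$ be the universal unital C$^*$-algebra generated by~$D$ and an
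odd $G$-invariant symmetry, and let $\chi D$ be the ideal generated by the
commutators of this symmetry with~$D$.  Let $\Q D=D*D$, with inclusions
$\iota,\bar\iota\colon D\to\Q D$, and let $\q D$ be the ideal generated by the
elements $\iota(d)-\bar\iota(d)$.  We write $\uu D\subset\UU D$ for
$\chi D\subset\mathcal XD$ in the graded case and for $\q D\subset\Q D$ in the
ungraded case.  The functor~$\uu$ preserves separability.  It also preserves
homotopies, as one sees on polynomials in the generators.

\section{Invariant triples and homomorphisms}\label{sec:dictionary}

Call a triple $T=(E,\phi,F)$ for $D,B$ \emph{invariant} if $F$ is
$G$-invariant.  In the graded case, $\phi$ and~$F$ then define a unital
representation~$\pi$ of $\UU D$ on $N=E$.  In the ungraded case, $F$ identifies
the odd part of~$E$ with the even part~$N$, and the restrictions of $\phi$ and
$F\phi F$ to~$N$ define a representation~$\pi$ of $\UU D$.  In both cases,
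$[F,\phi(D)]\subset\K(E)$ means precisely that $\pi(\uu D)\subset\K(N)$.  So
invariant triples are the same as such pairs, and we also write $T=(N,\pi)$.

\begin{lemma}\label{lem:restrict}
  Let $(N,\pi)$ be an invariant triple.  Let $N'\subset N$ be an admissible
  closed submodule that is invariant under $\Gamma$ and $\pi(\UU D)$ and
  contains $\pi(\uu D)N$.  Then $(N',\pi)$ is a triple homotopic to $(N,\pi)$.
\end{lemma}

\begin{proof}
  Let $\UU D$ act pointwise on the admissible module
  $\{\xi\in N[0,1]\mid\xi(1)\in N'\}$.  The ideal $\uu D$ acts by compact
  operators by~\eqref{eq:sub}.  This is the required homotopy.
\end{proof}

Fix $H_1$ and let
\[
  \Cu(D,B)=[\K(H_1)\uu D,\,\K B].
\]
As in~\cite{Me}, an invariant triple $T=(N,\pi)$ is called \emph{special} if
there is an isometry $w\colon H_1\otimes N\to\HH_B$.  In that case we put
\[
  h(T)=[\K(w)\circ(\id_{\K(H_1)}\otimes\pi|_{\uu D})]\in\Cu(D,B).
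\]

\begin{lemma}\label{lem:h}
  The class $h(T)$ does not depend on~$w$.  It is unchanged if we delete a
  direct summand of~$T$ on which $\phi=0$.  The assignment~$h$ commutes with
  pull-back along $D'\to D$ and push-forward along $B\to B'$.
\end{lemma}

\begin{proof}
  Write $\HH_B\cong L^2[0,1]\otimes\HH_B$.  Shrinking $[0,1]$ onto its left and
  its right half deforms two given isometries into isometries $w_0,w_1$ with
  orthogonal ranges.  These are joined by $\sqrt{1-t^2}\,w_0+tw_1$.  A
  pointwise continuous path of isometries gives a homotopy of the maps $\K(w)$,
  as we see on rank-one operators.  This proves the first claim.

  The second holds because $\uu D$ annihilates such a summand.  Compatibility
  with pull-backs is clear.  For $\beta\colon B\to B'$, use the isometry
  $w\otimes_\beta1$ into $\HH_B\otimes_\beta B'\subset\HH_{B'}$.  It satisfies
  $\K(w\otimes_\beta1)(k\otimes_\beta1)=(\id\otimes\beta)(\K(w)(k))$ for
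  rank-one operators~$k$, hence for all compact~$k$.
\end{proof}

\begin{proposition}\label{pro:Phi}
  Every element of $\Cu(D,B)$ has the form $h(T)$ for a special triple~$T$.
  There is a map $\Phi\colon\Cu(D,B)\to KK^G(D,B)$ with $\Phi(h(T))=[T]$ for
  all special triples~$T$.
\end{proposition}

\begin{proof}
  Let $Y=\K(H_1)\uu D$.  Let $M=H_1\otimes\uu D$ be the imprimitivity bimodule
  between $Y$ and $\uu D$, and let $M^*$ be its dual.  Given
  $f\colon Y\to\K(\HH_B)$, put
  \[
    N_f=M^*\otimes_f\HH_B.
  \]
  The algebra $\uu D=\K(M^*)$ acts non-degenerately on~$N_f$.  It acts by
  compact operators because $f$ has compact values
  \cite[Proposition~4.7]{La}.  The action extends uniquely from the ideal
  $\uu D$ to a representation $\pi_f$ of $\UU D$.  The isomorphisms
  \[
    H_1\otimes N_f\cong M\otimes_{\uu D}N_f\cong Y\otimes_f\HH_B
    \cong\overline{f(Y)\HH_B}\subset\HH_B
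  \]
  define an isometry~$w$ that intertwines $\id\otimes\pi_f$ with~$f$.
  By~\eqref{eq:sub}, $f=\K(w)\circ(\id\otimes\pi_f)$.

  In particular, $N_f$ is admissible for~(S).  If $B$ is separable, then so
  is~$N_f$.  If $D$ is separable, then a separable algebra of compact operators
  acts non-degenerately on~$N_f$.  Either way, $N_f$ is countably generated, as
  required for~(K).  Thus $T_f=(N_f,\pi_f)$ is a special triple with
  $h(T_f)=[f]$.

  By associativity of tensor products, $f\mapsto T_f$ commutes with the
  evaluations $B[0,1]\to B$.  So $\Phi[f]=[T_f]$ is well defined.  Finally,
  suppose $f=\K(w)\circ(\id\otimes\pi)$ for a special triple $(N,\pi)$, and let
  $N'=\overline{\pi(\uu D)N}$.  Then $\overline{f(Y)\HH_B}=w(H_1\otimes N')$,
  whence $N_f\cong M^*\otimes_YM\otimes_{\uu D}N'\cong N'$ as modules over
  $\UU D$.  By Lemma~\ref{lem:restrict}, $[T_f]=[(N,\pi)]$.
\end{proof}

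\section{Equivariant isometries and the main theorem}

Let $x\colon E\to E'$ be an isometry that need \emph{not} be equivariant, and
write $g(x)=g\circ x\circ g^{-1}$.  Define
\begin{equation}\label{eq:tilde}
  \tilde x\colon L^2(G,E)\to L^2(G,E'),\qquad
  (\tilde x\xi)(g)=g(x)\,\xi(g)\quad\text{for }\xi\in C_c(G,E).
\end{equation}
Each $g(x)$ is an isometry, so $\tilde x$ is one.  The action on
$L^2(G,E)=L^2G\otimes E$ is $(s\xi)(g)=s(\xi(s^{-1}g))$, and
\[
  (\tilde x\,s\xi)(g)=g(x)\,s(\xi(s^{-1}g))
  =s\bigl((s^{-1}g)(x)\,\xi(s^{-1}g)\bigr)=(s\,\tilde x\xi)(g).
\]
So $\tilde x$ is $G$-equivariant.  If $x$ is an odd symmetry, then so is
$\tilde x$.  If $x$ is $G$-equivariant, then $\tilde x=1\otimes x$.  The
construction works equally well with $\Gamma$ in place of~$G$.

\begin{lemma}\label{lem:embed}
  For any admissible module~$N$ there is an isometry $L^2G\otimes N\to\HH_B$.
\end{lemma}

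\begin{proof}
  Choose a non-equivariant isometry $x\colon N\to\ell^2\N\otimes B$ and
  apply~\eqref{eq:tilde} for the group~$\Gamma$.  This gives an equivariant
  isometry $L^2(\Gamma,N)\to\HH_B$.  Restrict it along
  $L^2G\subset L^2\Gamma$, the inclusion of the functions that factor
  through~$G$.
\end{proof}

\begin{lemma}\label{lem:Psi}
  Let $T=(E,\phi,F)$ be a triple for $A,B$.  Then
  $\tilde T=(L^2G\otimes E,\id\otimes\phi,\tilde F)$ is a special triple for
  $\K(G)A,B$, and $[\tilde T]=[L^2G\otimes T]$.  The formula
  $\Psi_A[T]=h(\tilde T)$ defines a natural map
  \[
    \Psi_A\colon KK^G(A,B)\to\Cu(\K(G)A,B).
  \]
\end{lemma}

\begin{proof}
  For $c\in C_c(G)$ and $a\in A$, the operator
  $(\tilde F-1\otimes F)(c\otimes\phi(a))$ is multiplication by the function
  $g\mapsto c(g)(g(F)-F)\phi(a)$, which lies in $C_0(G)\otimes\K(E)$.  Its
  product with $k\otimes1$ is compact for $k\in\K(G)$.  The products $ck$ span
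  a dense subspace of $\K(G)$, and $\tilde F-1\otimes F$ is self-adjoint.
  Hence $\tilde F$ is a compact perturbation of $1\otimes F$, so $\tilde T$ is
  a triple with the asserted class.  It is invariant by construction.  It is
  special by Lemma~\ref{lem:embed}, applied to $H_1\otimes E$ or, in the
  ungraded case, to its even part.

  The operation $T\mapsto\tilde T$ commutes with pull-backs and push-forwards,
  and so does~$h$.  For the evaluations $B[0,1]\to B$, this shows that
  $h(\tilde T)$ depends only on~$[T]$.  In general, it shows that $\Psi_A$ is
  natural.
\end{proof}

The next lemma says that a second factor $\K(G)$ can be removed again.

\begin{lemma}\label{lem:rotation}
  Let $D=\K(G)A$.  There is a homomorphism $j\colon D\to\K(G)D$ such that
  $j^*h(\tilde T)=h(T)$ for all special triples~$T$ for $D,B$.
\end{lemma}

\begin{proof}
  Let $L=\C\oplus L^2G$ and choose a unit vector $\omega\in L^2G$.  View the
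  unit vectors $v_t=(\sqrt{1-t^2},\,t\omega)$, $t\in[0,1]$, as non-equivariant
  isometries $\C\to L$.  Formula~\eqref{eq:tilde} turns them into a norm
  continuous path of equivariant isometries
  $\tilde v_t\colon L^2G\to L^2(G,L)=L\otimes L^2G$.  We get a homotopy
  \[
    j_t\colon D\to\K(L)D,\qquad
    j_t(k\otimes a)=\tilde v_tk\tilde v_t^*\otimes a.
  \]
  The map $j_0$ is the inclusion of the corner $D=\K(\C)D$.  The map $j_1$
  takes values in the complementary corner $\K(G)D$ and defines~$j$.

  Let $T=(E,\phi,F)$ be special.  Then $S=L\otimes T$ is an invariant triple
  for $\K(L)D,B$.  It is special by Lemma~\ref{lem:embed}, because
  $\HH_B\oplus\HH_B\cong\HH_B$.  Since $F$ is invariant,
  $\tilde T=L^2G\otimes T$.  Therefore
  \[
    j_0^*S=T\oplus(L^2G\otimes E,0,1\otimes F),\qquad
    j_1^*S=(E,0,F)\oplus j^*\tilde T.
  \]
  Lemma~\ref{lem:h} gives $h(T)=j_0^*h(S)=j_1^*h(S)=j^*h(\tilde T)$.
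\end{proof}

\begin{theorem}[Meyer]\label{the:main}
  Let $G$ be a second countable locally compact group, let $A$ and~$B$ be
  $\sigma$-unital graded $G$-C$^*$-algebras, and let $H_1$ and~$H_2$ be
  non-zero separable graded $G$-Hilbert spaces.  If neither $A$ nor~$B$ is
  separable, use convention~\textup{(S)}.  There are bijections
  \[
    KK^G(A,B)\cong[\K(H_1)\,\chi(\K(L^2G\otimes H_2)A),\,\K B]
    \cong[\K\,\chi(\K A),\,\K B],
  \]
  natural in $A$ and~$B$.  For trivially graded $A$, $B$, $H_1$, $H_2$, the
  same holds with $\q$ in place of~$\chi$ and with the trivially graded~$\K$.
\end{theorem}

\begin{proof}
  The third set is the second one for $H_1=\HH$ and
  $L^2G\otimes H_2\cong\HH$, so it suffices to construct the first bijection.
  By~\eqref{eq:morita} we may replace $A$ by $\K(H_2)A$ and assume $H_2=\C$.
  Let $D=\K(G)A$ and consider
  \[
    KK^G(A,B)\xrightarrow{\ \Psi_A\ }\Cu(D,B)\xrightarrow{\ \Phi\ }
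    KK^G(D,B)\xrightarrow{\ j^*\Psi_D\ }\Cu(D,B).
  \]
  We have $\Phi\Psi_A[T]=[\tilde T]=[L^2G\otimes T]$.  So $\Phi\Psi_A$ is
  bijective by~\eqref{eq:morita}, and $\Phi$ is surjective.  Every element of
  $\Cu(D,B)$ is $h(T)$ for some special~$T$, and
  \[
    j^*\Psi_D\Phi(h(T))=j^*h(\tilde T)=h(T)
  \]
  by Lemma~\ref{lem:rotation}.  So $\Phi$ is injective.  Hence $\Phi$ and the
  natural map $\Psi_A$ are bijective.
\end{proof}

\begin{remark}
  If $A$ or $B$ is separable, the proof applies to both conventions, with the
  same formula for~$\Psi_A$.  So (K) and~(S) give the same group in that case.
\end{remark}

\section{Composition and the universal property}

We now derive \cite[Theorems 6.5 and~6.6]{Me}, along the usual lines
\cite{Cu87,Hi,Me}.  In this section algebras are separable and trivially
graded.  We use that the Kasparov product makes $KK^G$ an additive category in
which imprimitivity bimodules are invertible~\cite{Ka}.

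Let $\Fu$ be a homotopy invariant functor from separable $G$-C$^*$-algebras to
an additive category.  It is \emph{stable} if it inverts all corner inclusions
$\K(H)A\to\K(H\oplus H')A$.  Then the diagram
$A\to\K(\C\oplus\HH)A\leftarrow\K A$ gives a natural isomorphism
$\Fu(\K A)\cong\Fu(A)$.  It is \emph{split exact} if
$(\Fu(i),\Fu(s))\colon\Fu(I)\oplus\Fu(C/I)\to\Fu(C)$ is invertible whenever
$i\colon I\to C$ is the inclusion of an ideal and $s$ is a homomorphism that
splits the quotient map~$r$.  Let $\varepsilon_D\colon\q D\to D$ be the
restriction of $\id*0$.

\begin{lemma}\label{lem:split}
  The canonical functor to $KK^G$ is a split exact stable homotopy functor.
  Every such functor~$\Fu$ inverts $\varepsilon_D$.
\end{lemma}

\begin{proof}
  Homotopy invariance is clear, and the class of a corner inclusion is that of
  an imprimitivity bimodule.  For a split extension, the invariant triple
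  $(I,\id*sr)$ defines $x\in KK^G(C,I)$ with $xi=1$ and $xs=0$.
  Lemma~\ref{lem:restrict} for $I\subset C$ gives $ix=[(C,\id*sr)]=1-sr$.  So
  $(x,r)$ is inverse to $(i,s)$.

  Let $\rho=(\id*0,0*\id)\colon\Q D\to D\oplus D$, and define
  $\sigma\colon D\oplus D\to\Mat_2(\Q D)$ by
  $\sigma(a,b)=\operatorname{diag}(\iota a,\bar\iota b)$.  Rotating the second
  copy of~$D$ shows that $\sigma\rho$ and $\Mat_2(\rho)\sigma$ are homotopic to
  corner inclusions.  Hence $\Fu(\rho)$ is invertible.  The extension
  $\q D\to\Q D\to D$ is split by~$\bar\iota$, so we get an isomorphism
  \[
    \Fu(\q D)\oplus\Fu(D)\cong\Fu(\Q D)\cong\Fu(D)\oplus\Fu(D).
  \]
  It is triangular with diagonal entries $\Fu(\varepsilon_D)$ and~$1$.
\end{proof}

Let $\bar A=\K\,\q(\K A)$.  Stability and $\varepsilon_{\K A}$ give a natural
isomorphism $e_A^\Fu\colon\Fu(\bar A)\to\Fu(A)$.  It comes from a zigzag of
homomorphisms that does not depend on~$\Fu$.  For the canonical functor to
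$KK^G$ we denote it by~$e_A$.

\begin{theorem}
  The map $[\bar A,\bar B]\to KK^G(A,B)$, $f\mapsto e_B[f]e_A^{-1}$, is a
  natural bijection that takes composition to the Kasparov product.  Every
  split exact stable homotopy functor factors uniquely through $KK^G$.
\end{theorem}

\begin{proof}
  Take $D=\K A$ and $H_1=\HH$.  Let $c\in KK^G(D,\q D)$ be the class of the
  invariant triple given by the multiplication action of $\Q D$ on $\q D$.
  Then $\varepsilon_Dc=[(D,\id*0)]=1$, so $c$ is invertible.  Let
  $m_C\in KK^G(\K C,C)$ be the class of the imprimitivity bimodule
  $\HH\otimes C$.  For $f\colon\bar A\to\K C$, the description
  $N_f=\q D\otimes_{\q D}M^*\otimes_f\HH_C$ says that
  \[
    \Phi[f]=m_C\circ[f]\circ m_{\q D}^{-1}\circ c.
  \]
  The map $\Phi$ is bijective by the proof of Theorem~\ref{the:main}.  Hence so
  is the canonical map $[\bar A,\K C]\to KK^G(\bar A,\K C)$.  The choice
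  $C=\q(\K B)$ gives the first assertion.

  Consequently,
  $\Fu_*(e_B[f]e_A^{-1})=e_B^\Fu\,\Fu(f)\,(e_A^\Fu)^{-1}$ defines a functor on
  $KK^G$.  It extends~$\Fu$ by naturality of $e_A$ and $e_A^\Fu$, and it is
  additive because it preserves finite direct sums.  Any extension of~$\Fu$
  sends $e_A$ to $e_A^\Fu$ and is therefore given by the same formula.
\end{proof}

\section{Remarks on countability}

\subsection{Morita invariance}\label{sec:morita}

The usual references assume separability.  We therefore recall why
\eqref{eq:morita} holds under both of our conventions.  This is the standard
argument with the connections of Connes and Skandalis, see \cite[18.3]{Bl}.
The rotation at the end is as in \cite[Lemma~3.3]{Me}.

Let $T=(E,\phi,F)$ be a triple for $A,B$, where now we only ask that $F=F^*$.
Extend $\phi$ unitally to~$A^+$.  Let $M$ be a countably generated Hilbert
$A^+$-module and let $C=\K(MA)\subset\K(M)$.  For $m\in M$, let
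$\theta_m\colon E\to M\otimes_\phi E$ be the map $\xi\mapsto m\otimes\xi$.  By
the graded stabilization theorem \cite[14.6.1]{Bl}, $M$ is a graded direct
summand of $H'\otimes A^+$ for a separable graded Hilbert space~$H'$, ignoring
the $G$-action.  So $M\otimes_\phi E$ is a summand of $H'\otimes E$ and is
admissible.  The compression~$F'$ of $1\otimes F$ to this summand is odd and
self-adjoint, and
\begin{equation}\label{eq:conn}
  k(m)=F'\theta_m-(-1)^{|m|}\theta_mF
  \quad\text{is compact for homogeneous }m\in MA.
\end{equation}
It suffices to check this before compressing, on elementary tensors
in $H'\otimes A$, where it is the compactness of $[F,\phi(a)]$.

The operators $\theta_m\theta_n^*$ with $m,n\in MA$ span a dense subspace of
$C\otimes1$.  Hence \eqref{eq:conn} determines an odd self-adjoint~$F'$ up to
compact perturbation.  It also shows that $M\otimes T=(M\otimes_\phi E,F')$,
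with the action of~$C$, is a triple.  Indeed, $[F',\theta_m\theta_n^*]$ and
$(F'^2-1)\theta_m$ are compact, and
\[
  (g(F')-F')\theta_m=(-1)^{|m|}\theta_m(g(F)-F)+g(k(g^{-1}m))-k(m).
\]
The construction applies to homotopies, so $[T]\mapsto[M\otimes T]$ is well
defined.  Since $\theta_{m'\otimes m}=\theta_{m'}\theta_m$, we have
$[M'\otimes(M\otimes T)]=[(M'\otimes_CM)\otimes T]$ when $M$ and~$M'$ are
composable imprimitivity bimodules.

Moreover, $[M\otimes T]=[MA\otimes T]$.  To see this, pull back the triple
$(M\oplus MA)\otimes T$ for $\Mat_2(C),B$ along the two homotopic corner
inclusions of~$C$, and discard the summands on which $C$ acts by zero.  For
$M=H\otimes A^+$ we may take $F'=1\otimes F$, so
$[H\otimes T]=[(H\otimes A)\otimes T]$.  The case $H=\C$ shows that identity
bimodules act as the identity.  Thus the dual of $H\otimes A$ provides an
inverse to~\eqref{eq:morita}.

\subsection{Two counterexamples}\label{sec:examples}

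Neither of our corrections to the hypotheses of \cite[Theorem~5.5]{Me} can be
omitted.

\begin{example}
  Let $G$ be compact and not metrizable, so that $\HH$ is not separable, and
  let $A=B=\C$.  The non-degenerate part of a homomorphism
  $f\colon\K\,\q\K\to\K$ has the form $\HH\otimes N\subset\HH$, where $N$
  carries a non-degenerate representation of $\q\K$.  If $N\ne0$, then $\K$ has
  a non-zero representation on~$N$, so $N$ is not separable.  The $G$-fixed
  vectors in $L^2G\otimes N$ form a copy of~$N$, whereas those in~$\HH$ form a
  separable space.  Hence $f=0$.  So $[\K\,\q\K,\K]$ has one element, although
  $KK^G(\C,\C)\ne0$.
\end{example}

\begin{example}
  Let $G$ be trivial and let $V$ be a non-separable Hilbert space.  Consider
  the unital algebras
  \[
    A=\{(x,y)\in\Adj(V)\oplus\Adj(V)\mid x-y\in\K(V)\},\qquad B=\C1+\K(V).
  \]
  Since $A$ contains uncountably many isometries with orthogonal ranges, it has
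  no non-zero representation on a separable Hilbert space.  Let
  $\phi\colon A\to\Adj(\ell^2\N\otimes B)$ be a homomorphism.  Pushing it
  forward along the character of~$B$ gives zero, so the matrix entries of
  $\phi(1)$ lie in $\K(V)$.  Then $\phi(1)$ has separable range in
  $\ell^2\N\otimes V$, which forces $\phi=0$.  By the stabilization theorem,
  $KK(A,B)=0$ if only countably generated modules are allowed.

  On the other hand, the two coordinate projections of~$A$ define
  $f\colon\q A\to\K(V)\subset B$.  Let $e\in\K(V)$ be a rank-one projection,
  and define $i\colon\C\to A$ by $i(1)=(e,0)$.  Then $f\circ\q(i)$ is
  $\varepsilon_\C$ followed by $1\mapsto e$, and this is non-zero on~$K_0$.  So
  $[\q A,\K B]$ has more than one element.
\end{example}

\end{document}
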